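# Lorentz violation and unimodular gravity: exact equivalence with Einstein gravity at linear order and its breakdown at second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether Lorentz violation can distinguish unimodular gravity from Einstein gravity. In the linearized theory it cannot. Every local quadratic action invariant under Weyl transformations and transverse diffeomorphisms (WTDIFF) is the traceless restriction of a unique diffeomorphism-invariant action, and the two give identical interactions between conserved sources. This holds for any number of derivatives and for arbitrary Lorentz-violating coefficients. For the Chern-Simons term it removes the numerical differences reported by Borges and Dalmazi, which we trace to a misplaced factor. We obtain the energies of point masses and cosmic strings to all orders in the background vector. Beyond the linear approximation the equivalence fails, because unimodular gravity weakens the Pontryagin constraint. The two Chern-Simons theories still agree exactly on isolated systems, but they differ at second order in the field for every nonzero background vector. We construct exact vacuum solutions of the unimodular theory, including two in closed form, that the Einstein theory does not admit for any value of its parameters.

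## I. Introduction

Lorentz violation in gravity has been widely studied as a possible low-energy trace of quantum gravity. Its quadratic operators have been classified at all mass dimensions [1]. A much studied example is the Chern-Simons term of Jackiw and Pi [2,3], which depends on one constant vector.

A massless spin-2 field has two standard covariant descriptions by a symmetric tensor. One is the linearized Einstein-Hilbert (LEH) theory. The other is the WTDIFF theory, the linearization of unimodular gravity [4,5]. With Lorentz symmetry they give the same interaction between sources [5,6]. More generally, a generally covariant theory and its unimodular version have the same classical solutions up to the cosmological constant, even with higher derivatives. The survey [7] found no other difference between the two frameworks.

Borges and Dalmazi [8] asked whether Lorentz violation could separate them. They added the Chern-Simons term to both linear theories and worked to second order in the background vector. They reported different energies for point masses and cosmic strings, but noted that in each example a rescaling of the vector hides the difference. They left open what happens at higher orders and for more general Lorentz-violating terms.

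We answer both questions and then go beyond the linear approximation.

1. For every local WTDIFF-invariant quadratic action, the interaction between sources equals that of a unique diffeomorphism-invariant partner. The equality is exact in the Lorentz-violating coefficients and needs no rescaling.
2. For the Chern-Simons term, the mismatch in [8] is an algebraic artifact. The power-law string forces found there vanish at every order. For a purely spatial vector the true forces are exponentially damped.
3. The nonlinear Chern-Simons theories are inequivalent. We give the exact condition for a solution to be shared, the necessary and sufficient condition for a linear vacuum solution to extend to second order in each theory, and exact solutions that separate them.

The passage from a covariant action to its unimodular restriction is standard [5,7]. What we add is the converse without Lorentz invariance, by a construction modelled on the Stückelberg arguments of [9,10]. The block structure of the Chern-Simons propagator is due to Pereira-Dias, Hernaski and Helayël-Neto [11]. That unimodular gravity can absorb a non-conserved term into a varying cosmological term was used for matter by Josset, Perez and Sudarsky [12]. Here matter is conserved, and the variation comes from the Pontryagin density. A variable cosmological term has been put by hand into dynamical Chern-Simons gravity [13], but we know of no earlier treatment of the nonlinear unimodular theory.

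Section II proves the linear equivalence. Sections III and IV deal with point masses and cosmic strings, Sect. V with the nonlinear theories, and Sect. VI contains our conclusions.

## II. Wave operators and interaction energy of external sources

We use $\eta=(+,-,-,-)$, $\epsilon^{0123}=1$, $k^2=8\pi G$ and $g=\eta+kh$. A dot denotes full contraction, and

$$Qh=\hat h=h-\tfrac14\eta\,{\rm tr}\,h,\qquad (D\xi)_{\mu\nu}=\partial_{(\mu}\xi_{\nu)},\qquad ({\rm div}\,h)^\nu=\partial_\mu h^{\mu\nu}.$$

### A. Arbitrary Lorentz violation

Consider

$$\mathcal L=\tfrac12\,h\cdot\mathcal Oh-\tfrac k2\,h\cdot T, \tag{1}$$

where $\mathcal O$ is any formally self-adjoint differential operator of finite order. Its coefficients are smooth, need not be Lorentz invariant, and may depend on position.

We call $\mathcal O$ *DIFF invariant* if $\mathcal OD=0$, or equivalently ${\rm div}\,\mathcal O=0$. We call it *WTDIFF invariant* if $\mathcal O=Q\mathcal OQ$ and $\mathcal OD\xi=0$ whenever $\partial\cdot\xi=0$. If $\mathcal O_D$ is DIFF invariant, then $Q\mathcal O_DQ$ is WTDIFF invariant. We now show that there are no other WTDIFF operators.

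We need a simple case of the algebraic Poincaré lemma [14]: *if a linear differential operator $V_\nu$ obeys $\partial_{[\mu}V_{\nu]}=0$ identically, then $V_\nu=\partial_\nu A$ for a unique linear differential operator $A$.*

To see this, note that the highest-order symbol satisfies $p_\mu V_\nu=p_\nu V_\mu$. Hence $p_0$ divides $V_0$, and the symbol is $p_\nu$ times a polynomial. Subtracting the corresponding gradient lowers the order, and at order zero the same equation forces $V_\nu=0$. Uniqueness holds because $\partial_\nu A=0$ forces the highest-order symbol of $A$ to vanish.

Let $\mathcal O$ be WTDIFF invariant. Take $\xi^\mu=\partial_\nu\chi^{\mu\nu}$ with $\chi$ antisymmetric and of compact support. Integrating $\int h\cdot\mathcal OD\xi=0$ by parts shows that ${\rm div}\,\mathcal Oh$ is curl-free for every $h$. By the lemma,

$${\rm div}\,\mathcal Oh=\partial(Ah), \tag{2}$$

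where $A$ maps tensors to scalars. The adjoint of (2) is

$$\mathcal OD\xi=A^\dagger(\partial\cdot\xi). \tag{3}$$

Together these give ${\rm div}\,A^\dagger(\partial\cdot\xi)=\partial(AD\xi)$. Every function is locally a divergence, so ${\rm div}\,A^\dagger$ is curl-free. The lemma now provides a scalar operator $c$ with

$${\rm div}\,A^\dagger\phi=\partial(c\phi),\qquad AD\xi=c\,(\partial\cdot\xi). \tag{4}$$

The adjoint of the first relation is $AD\xi=c^\dagger(\partial\cdot\xi)$, so $c^\dagger=c$. Define

$$\mathcal O_Dh=\mathcal Oh-\eta\,Ah-A^\dagger({\rm tr}\,h)+\eta\,c\,({\rm tr}\,h). \tag{5}$$

This operator is local and self-adjoint. Its divergence vanishes by (2) and (4), and $Q\mathcal O_DQ=\mathcal O$.

It is also unique. Suppose $\mathcal O'$ is DIFF invariant and $Q\mathcal O'Q=0$. Any $h$ can locally be made traceless by adding $D\xi$, so $Q\mathcal O'=0$. Thus $\mathcal O'h=\eta\,A'h$ for some operator $A'$. The divergence gives $\partial A'=0$, and hence $A'=0$. We have proved:

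> *The map $\mathcal O_D\mapsto Q\mathcal O_DQ$ is a bijection from DIFF-invariant to WTDIFF-invariant local wave operators.*

For constant coefficients the construction preserves the number of derivatives. At each mass dimension, the WTDIFF theory therefore has exactly the gauge-invariant Lorentz-violating coefficients listed in [1], and no others.

Now add sources. A WTDIFF source must be traceless, and its divergence must be a gradient. It can therefore be written as $\hat T$ with $T$ conserved. The WTDIFF field equation is $Q(\mathcal O_D\hat h-\frac k2T)=0$, that is,

$$\mathcal O_D\hat h=\tfrac k2T+\lambda\eta . \tag{6}$$

The divergence of (6) shows that $\lambda$ is constant. This is the linearized cosmological constant, and it is absent at nonzero momentum.

For $\lambda=0$, the field $\hat h$ solves the DIFF equation. Conversely, each DIFF solution can be made traceless by a gauge transformation, and the remaining gauge freedom is transverse. The solutions of the two theories thus coincide up to gauge.

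Let $h_2$ be the field of a stationary source $T_2$. Since $\hat T_1\cdot h_2=T_1\cdot\hat h_2$, the interaction energies are equal:

$$E_{\rm WTDIFF}=\frac k2\int d^3x\;\hat T_1\cdot h_2=\frac k2\int d^3x\;T_1\cdot\hat h_2=E_{\rm DIFF}. \tag{7}$$

The same identity, integrated over spacetime, applies to time-dependent sources. No expansion in the coefficients was made. If the propagator has real poles, the equality holds whenever the same prescription is used in both theories.

### B. The Chern-Simons term

The model is

$$S=\frac1{2k^2}\int\Big[-\sqrt{-g}\,R\,d^4x+\vartheta\,R^\mu{}_\nu\wedge R^\nu{}_\mu\Big]+S_{\rm matter},\qquad \vartheta=b_\mu x^\mu , \tag{8}$$

with $R^\mu{}_\nu=d\Gamma^\mu{}_\nu+\Gamma^\mu{}_\rho\wedge\Gamma^\rho{}_\nu$. This is the action of [8] with $b=k^2v$. The propagator used there corresponds at second order to $b=2k^2v$, a normalization that affects both theories alike.

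Let $\theta_{\mu\nu}=\eta_{\mu\nu}-\partial_\mu\partial_\nu/\Box$, $P^{(0)}h=\frac13\theta\,{\rm tr}(\theta h)$ and $P^{(2)}h=\theta h\theta-P^{(0)}h$. Define

$$\Sigma^{\alpha\beta}=-\epsilon^{\alpha\beta\mu\nu}b_\mu\partial_\nu,\qquad (\mathcal Jh)_{\alpha\beta}=\Sigma_\alpha{}^\rho h_{\rho\beta}+\Sigma_\beta{}^\rho h_{\alpha\rho}. \tag{9}$$

The quadratic Chern-Simons Lagrangian is $-\frac14h_{\alpha\rho}\Sigma^{\alpha\beta}\,\Box\theta^{\rho\sigma}h_{\beta\sigma}$, so

$$\mathcal O_D=-\tfrac14\Box\big[(1+\mathcal J)P^{(2)}-2P^{(0)}\big]. \tag{10}$$

In momentum space put $w=\theta b$, $\tau=ww/w^2$ and $\sigma=\theta-\tau$. Then $\Sigma$ annihilates $p$ and $w$, and

$$\Sigma^2=f\sigma,\qquad f=(b\cdot p)^2-b^2p^2=-p^2w^2 .$$

The eigenvalues of $\Sigma$ on the plane of $\sigma$ are $\pm\sqrt f$. On transverse tensors, $\mathcal J^2$ therefore equals $m^2f$ on the range of $\Pi_m$, where

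$$\Pi_1T=\sigma T\tau+\tau T\sigma,\qquad \Pi_2T=\sigma T\sigma-\tfrac12\sigma\,{\rm tr}(\sigma T). \tag{11}$$

On the remaining transverse tensors, $\sigma$ and $\tau$, we have $\mathcal J=0$. It follows that

$$(1+\mathcal J)^{-1}=1+\sum_{m=1,2}\frac{m^2f-\mathcal J}{1-m^2f}\,\Pi_m , \tag{12}$$

in agreement with [11]. For stationary conserved sources, both theories give

$$E=-k^2\int\frac{d^3p}{(2\pi)^3}\,\frac1{\mathbf p^2}\;T_1(-\mathbf p)\cdot\Big[(1+\mathcal J)^{-1}-\tfrac12\,\eta\,{\rm tr}\Big]T_2(\mathbf p). \tag{13}$$

Since $\Pi_m\eta=0$, the Lorentz-violating part of (12) does not distinguish $T$ from $\hat T$. This confirms (7) directly.

## III. Point masses

Take $T_i=M_i\,uu\,\delta^3(\mathbf x-\mathbf a_i)$, with $u=(1,\mathbf 0)$ and $\mathbf a=\mathbf a_1-\mathbf a_2$. Put

$$X=|\mathbf b\times\mathbf p|^2,\qquad Y=b_0^2\,\mathbf p^2,\qquad f=Y-X .$$

Then $\tau_{00}=Y/f$ and $\sigma_{00}=-X/f$, while

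$$uu\cdot\Pi_1uu=2\sigma_{00}\tau_{00},\qquad uu\cdot\Pi_2uu=\tfrac12\sigma_{00}^2 .$$

The terms odd in $\mathcal J$ drop out by antisymmetry, and (13) becomes

$$E^{I}=-4\pi GM_1M_2\int\frac{d^3p}{(2\pi)^3}\frac{e^{i\mathbf p\cdot\mathbf a}}{\mathbf p^2}\left[1-\frac{4X(1+X-4Y)}{(1-f)(1-4f)}\right]. \tag{14}$$

In an expansion in $b$, terms of the bracket that contain a factor $\mathbf p^2$ are contact terms. For $\mathbf a\neq0$ we may thus set $Y\to0$ and $X\to-(\mathbf b\cdot\mathbf p)^2$. The bracket becomes $[1-4(\mathbf b\cdot\mathbf p)^2]^{-1}$. With $\ell=2|\mathbf b|$ and $\chi$ the angle between $\mathbf a$ and $\mathbf b$, the full perturbation series is

$$E^{I}\sim-GM_1M_2\sum_{j\ge0}(-4)^j(\mathbf b\cdot\nabla)^{2j}\frac1a=-\frac{GM_1M_2}{a}\sum_{j\ge0}(-1)^j(2j)!\left(\frac\ell a\right)^{2j}P_{2j}(\cos\chi). \tag{15}$$

It does not depend on $b_0$, and its coefficients grow factorially.

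For $b_0=0$ the bracket in (14) is exactly $(1+4X)^{-1}$ and has no real pole. Integrating over the momentum along $\mathbf b$ and over the azimuth gives

$$E^{I}=-GM_1M_2\int_0^\infty dq\,\frac{J_0(qa\sin\chi)\,e^{-qa|\cos\chi|}}{1+\ell^2q^2}. \tag{16}$$

This energy is finite even at $a=0$, and $|E^I|\le\pi GM_1M_2/2\ell$.

For $b=2k^2v$, the $j=1$ term of (15) reproduces the coefficient 16 found in [8] for the LEH theory. The coefficient 10 found there for the WTDIFF theory arises as follows. With $S_{\alpha\beta}=\epsilon_{\alpha\beta\rho\phi}b^\rho p^\phi$, the square of $\mathcal J$ on the $m=2$ block is

$$(4f\Pi_2)_{\alpha\beta,\gamma\delta}=f(\sigma_{\alpha\gamma}\sigma_{\beta\delta}+\sigma_{\alpha\delta}\sigma_{\beta\gamma})-(S_{\alpha\gamma}S_{\beta\delta}+S_{\alpha\delta}S_{\beta\gamma}). \tag{17}$$

In the operator called $S_\sigma^2$ in [8], the factor $f$ multiplies both parentheses. The second one is then lost at order $b^2$, and the remainder is not traceless.

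For sources whose mixed components in the plane of $\sigma$ are ${\rm diag}(x_i,y_i)$, the two operators give

$$\text{Eq. (17):}\quad 2f(x_1-y_1)(x_2-y_2),\qquad\qquad \text{truncated:}\quad 2f(x_1x_2+y_1y_2). \tag{18}$$

For a point mass and $b_0=0$, the pair $(x,y)$ is $(1,0)$ for $T$ and $(\frac34,-\frac14)$ for $\hat T$. The truncated expression gives precisely the ratio $10/16$. The correct one gives the ratio 1.

## IV. Cosmic strings

A string along the $z$ axis has $T=\mu\,\Delta\,\delta^2(\mathbf x_\perp-\mathbf A)$, with $\Delta^\mu{}_\nu={\rm diag}(1,0,0,1)$. Only momenta $\mathbf p=(p_1,p_2,0)$ contribute. The other source is a point mass or a parallel string, so its tensor structure $t$ is $uu$ or $\Delta$. In both cases the Lorentz-invariant part of (13) vanishes, because $t\cdot\Delta=\frac12\,{\rm tr}\,t\;{\rm tr}\,\Delta$.

The term of order $j\geq1$ in $b$ is proportional to $t\cdot\mathcal J^j\Delta/\mathbf p^2$, whose numerator is a polynomial in $p_1,p_2$. Consider the complex lines $p_1=\pm ip_2$. There $p$ is a null vector of the transverse plane, so the projector $\eta-\Delta$ on that plane has the form $p_{(\mu}\xi_{\nu)}$.

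Now $\mathcal J\eta=0$, and $\mathcal J$ maps $p_{(\mu}\xi_{\nu)}$ to $p_{(\mu}(\Sigma\xi)_{\nu)}$. Since $t$ is transverse, the numerator vanishes on both lines and is divisible by $\mathbf p^2$. Only contact terms remain:

> *For any $b_\mu$, the force between a string and a separated point mass or parallel string vanishes at every order in $b_\mu$.*

The inverse-square energies of [8] again come from (18). For $\mathbf b$ normal to the string, $(x,y)$ is $(1,1)$ for $T$ and $(\frac12,\frac12)$ for $\hat T$. The truncated expression gives the factor 4 reported there in both string configurations. The correct expression gives zero.

There is, however, a nonperturbative force. Take $b_0=0$ and $\mathbf b=(b_1,0,b_z)$, so that $f=-X$ with $X=b_z^2p_1^2+\mathbf b^2p_2^2$. The squared cosine of the angle between $\mathbf w$ and the string is $s=b_z^2\mathbf p^2/X$. Equation (11) gives

$$uu\cdot\Pi_1\Delta=0,\qquad uu\cdot\Pi_2\Delta=\tfrac s2,\qquad \Delta\cdot\Pi_1\Delta=2s(1-s),\qquad \Delta\cdot\Pi_2\Delta=\tfrac{s^2}2 .$$

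The terms odd in $\mathcal J$ vanish, by antisymmetry for two strings and because $\mathcal J\Pi_2\Delta$ has no $00$ component for a mass and a string. The contractions in (13) for the mass-string and string-string systems are, respectively,

$$-\frac{2b_z^2\mathbf p^2}{1+4X},\qquad\quad -2b_z^2\mathbf p^2\left[\frac1{1+X}-b_z^2\mathbf p^2\left(\frac4{1+4X}-\frac1{1+X}\right)\right]. \tag{19}$$

Both vanish if $b_z=0$. Otherwise let $(a^1,a^2)$ be the transverse separation and $r^2=(a^1)^2/b_z^2+(a^2)^2/\mathbf b^2$. Rescaling $p_1$ and $p_2$ gives

$$\int\frac{d^2p}{(2\pi)^2}\frac{e^{i\mathbf p\cdot\mathbf a}}{1+m^2X}=\frac{K_0(r/m)}{2\pi m^2|b_z||\mathbf b|}.$$

For strings of length $L$, the exact energies in both theories are

$$E^{II}=2GM\mu\,\frac{|b_z|}{|\mathbf b|}\,K_0(r/2), \tag{20}$$

$$\frac{E^{III}}L=8G\mu_1\mu_2\,\frac{|b_z|}{|\mathbf b|}\Big\{K_0(r)+b_z^2\,\nabla_{\mathbf a}^2\big[K_0(r/2)-K_0(r)\big]\Big\}. \tag{21}$$

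The mass is repelled by the string. For $\mathbf b$ along the strings, (21) reduces to $2G\mu_1\mu_2K_0(a/\ell)$, which is also repulsive. Both energies are exponentially small for $a\gg\ell$, which explains why perturbation theory misses them.

## V. Beyond the linear approximation

### A. Field equations and isolated systems

From now on $b\neq0$. The *Einstein theory* is (8), with an optional cosmological constant $\Lambda_0$. The *unimodular theory* is (8) restricted to $\det g=-1$. Matter is covariantly coupled and satisfies its own field equations.

Define $\mathcal E^{\mu\nu}$ and the Pontryagin scalar $\mathcal P$ by

$$\delta S=\frac1{2k^2}\int\sqrt{-g}\,\mathcal E^{\mu\nu}\delta g_{\mu\nu}\,d^4x,\qquad R^\mu{}_\nu\wedge R^\nu{}_\mu=\mathcal P\sqrt{-g}\,d^4x .$$

Then $\mathcal E^{\mu\nu}=G^{\mu\nu}+C^{\mu\nu}-k^2T^{\mu\nu}$, where the Chern-Simons contribution $C^{\mu\nu}$ is traceless [2]. The action is invariant under the joint variation $\delta g_{\mu\nu}=2\nabla_{(\mu}\xi_{\nu)}$, $\delta\vartheta=\xi^\nu b_\nu$. This gives the known identity

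$$\nabla_\mu\mathcal E^\mu{}_\nu=\tfrac12\,\mathcal P\,b_\nu . \tag{22}$$

The Einstein theory has $\mathcal E^{\mu\nu}=\Lambda_0g^{\mu\nu}$. Equation (22) then imposes the Pontryagin constraint $\mathcal P=0$ [2,3].

In the unimodular theory only the traceless part of $\mathcal E^{\mu\nu}$ vanishes, so

$$\mathcal E^{\mu\nu}=\Lambda(x)\,g^{\mu\nu},\qquad \partial_\nu\Lambda=\tfrac12\,\mathcal P\,b_\nu . \tag{23}$$

Hence $\Lambda=\Lambda(\vartheta)$ and $\mathcal P=2\Lambda'(\vartheta)$. The Pontryagin scalar need only be constant on each hyperplane $b\cdot x={\rm const}$.

Conversely, a solution of the Einstein theory can locally be brought to $\det g=-1$ without changing $\vartheta$. Choose coordinates with $x^0\propto\vartheta$ and replace $x^1$ by $\int\sqrt{-g}\,dx^1$. We conclude:

> *Every solution of the Einstein theory is locally a solution of the unimodular theory. A unimodular solution solves the Einstein theory, for some $\Lambda_0$, if and only if $\mathcal P\equiv0$.*

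Suppose that on each hyperplane $\mathcal P\to0$ along some sequence of points. Since $\mathcal P$ is constant there, it vanishes identically. This covers all systems whose curvature decays at spatial infinity, or away from a finite set of parallel strings. For such systems the two theories agree exactly, in both $G$ and $b$.

### B. Second order

Let $h_1$ be a smooth solution of the linear vacuum equations on $\mathbb R^4$, taken traceless, and put $g=\eta+\varepsilon h_1+\varepsilon^2h_2$. Let $\mathcal E_2$ and $\mathcal P_2$ be the parts of $\mathcal E$ and $\mathcal P$ quadratic in $h_1$. The second-order equation is

$$\mathcal E_1[h_2]=\Lambda_2\,\eta-\mathcal E_2 , \tag{24}$$

where $\mathcal E_1$ is proportional to the operator (10). The function $\Lambda_2$ is constant in the Einstein theory and free in the unimodular one. By (22), ${\rm div}\,\mathcal E_2=\frac12\mathcal P_2\,b$.

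For (24) to have a solution, its right-hand side must be conserved. This condition is also sufficient. The Ehrenpreis-Malgrange theorem [15] states that a constant-coefficient system $L(\partial)u=s$, with $s$ smooth on $\mathbb R^4$, has a smooth solution if and only if $r(\partial)s=0$ for every polynomial row $r$ with $rL=0$.

By (10) and (12), the kernel of $\mathcal O_D$ at generic $p$ is pure gauge. Any such row therefore has the form $r_{\mu\nu}=p_{(\mu}\xi_{\nu)}$ with $\xi$ rational. For $\mu\ne\nu$, without summation,

$$\xi_\nu=\frac{r_{\nu\nu}}{p_\nu}=\frac{2p_\mu r_{\mu\nu}-p_\nu r_{\mu\mu}}{p_\mu^2}.$$

The two denominators are coprime, so $\xi$ is a polynomial. Conservation is thus the only compatibility condition. The condition $\det g=-1$ can then be met by adding $D\xi$ to $h_2$, which does not affect (24).

Therefore $h_1$ extends to second order if and only if

$$\text{Einstein:}\quad\mathcal P_2=0,\qquad\qquad\text{unimodular:}\quad b_{[\mu}\partial_{\nu]}\mathcal P_2=0 . \tag{25}$$

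These conditions differ for every $b\ne0$, whether timelike, null or spacelike. Take $h_{1\,\mu\nu}=C_{\mu\alpha\nu\beta}\,x^\alpha x^\beta$, where $C$ is a constant tensor with the symmetries of the Weyl tensor. Its linearized Ricci tensor and its third derivatives vanish, so it solves the linear equations. Its $\mathcal P_2$ is a constant, proportional to the contraction of the electric and magnetic parts of $C$. When this constant is nonzero, only the unimodular condition holds.

A linear solution can also fail both conditions, which remain necessary in the presence of matter. At first order in $b$, the source $T-\mathcal JT$ of a static mass contains a momentum density $\pm\mathbf b\times\nabla\rho$, with angular momentum $2M|\mathbf b|$. Its far field is that of a slowly rotating body, for which $\mathcal P_2\propto M^2\,\mathbf b\cdot\mathbf x/|\mathbf x|^8$ (see [3]). The energies of Sects. III and IV should therefore be read, like those of [8], as results of the linear model with prescribed sources.

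### C. Exact solutions

To show that the difference survives at all orders, take $\vartheta=bt$ and

$$ds^2=N^2dt^2-\sum_{i=1}^3a_i^2\,(e^i)^2,\qquad de^1=-n_1\,e^2\wedge e^3\quad\text{(and cyclic)}. \tag{26}$$

Here $N$ and $a_i$ depend only on $t$, and $e^1\wedge e^2\wedge e^3=d^3x$. Put $V=a_1a_2a_3$ and

$$H_i=\frac{\dot a_i}{Na_i},\qquad B_1=\frac{n_2a_2^2+n_3a_3^2-n_1a_1^2}{2V}\quad\text{(and cyclic)}.$$

The Appendix shows that the unimodular vacuum equations are the Euler-Lagrange equations for $a_i$ of

$$L=2NV\sum_{i<j}(B_iB_j-H_iH_j)-bW, \tag{27}$$

$$W=2V\Big\{\sum_{\rm cyc}B_1\big[(B_2-B_3)^2-(H_2-H_3)^2\big]+4B_1B_2B_3\Big\}, \tag{28}$$

with $N=1/V$ substituted before varying. On solutions,

$$\mathcal P=\dot W,\qquad \Lambda=\frac1{2V}\frac{\partial L}{\partial N}=\frac b2\,W+{\rm const}. \tag{29}$$

**Standing waves.** Choose

$$e^1=\cos nz\,dx+\sin nz\,dy,\qquad e^2=-\sin nz\,dx+\cos nz\,dy,\qquad e^3=dz,$$

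so that $n_1=n_2=n\neq0$ and $n_3=0$. Write $a_{1,2}=e^{\alpha\pm\beta}$ and $a_3=e^\gamma$. Then $B_i=ne^{-\gamma}(-\sinh2\beta,\,\sinh2\beta,\,\cosh2\beta)$, and

$$L=2V^2(\dot\beta^2-\dot\alpha^2-2\dot\alpha\dot\gamma)-2n^2e^{-2\gamma}\sinh^22\beta-bW,$$

$$W=8ne^{2\alpha}\Big\{n^2e^{-2\gamma}\sinh^22\beta\,\cosh2\beta-V^2\dot\beta\,\big[\dot\beta\cosh2\beta+(\dot\alpha-\dot\gamma)\sinh2\beta\big]\Big\}. \tag{30}$$

The origin is Minkowski space. The expansion of $L$ about it begins with

$$L_2=2(1+4bn)(\dot\beta^2-4n^2\beta^2)-2\dot\alpha^2-4\dot\alpha\dot\gamma .$$

For $1+4bn\neq0$ the kinetic matrix is invertible. Near the origin the field equations are then a regular analytic system of ordinary differential equations, with no constraint on the initial data.

Take $\beta(0)=\varepsilon$ and let all other data vanish. On any finite time interval and for small $\varepsilon$, there is an exact solution, analytic in $\varepsilon$. Since $L$ is even in $\beta$,

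$$\beta=\varepsilon\cos2nt+O(\varepsilon^3),\qquad \alpha,\gamma=O(\varepsilon^2).$$

At first order this is a circularly polarized standing wave, which solves both linear theories. Equation (30) gives $W=32n^3\varepsilon^2\cos4nt+O(\varepsilon^4)$, and (29) gives

$$\mathcal P=-128\,n^4\varepsilon^2\sin4nt+O(\varepsilon^4),$$

$$\Lambda=-4n^2\varepsilon^2(1+4bn)+16\,bn^3\varepsilon^2\cos4nt+O(\varepsilon^4). \tag{31}$$

The value of $\Lambda$ in (31) is computed from $\partial L/\partial N$. It satisfies $\dot\Lambda=b\mathcal P/2$, which is an independent check of (23).

The wave thus drives the cosmological term. Moreover, $\mathcal P$ is a nonzero analytic function on the six-dimensional space of small initial data. The data that also solve the Einstein theory therefore form a set of measure zero.

**Solutions in closed form.** Choose $e^1=dx$, $e^2=dy$ and $e^3=dz-nx\,dy$, so that $n_1=n_2=0$ and $n_3=n$. The Lagrangian is symmetric in $a_1$ and $a_2$, so we may set $a_1=a_2=e^\alpha$ and $a_3=e^\gamma$. With $B=\frac n2e^{\gamma-2\alpha}$,

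$$L=-2B^2-2V^2(\dot\alpha^2+2\dot\alpha\dot\gamma)-2bn\,e^{2\gamma}\big[2B^2-V^2(\dot\alpha-\dot\gamma)^2\big].$$

Try $\gamma=0$ and $e^{4\alpha}=At$, with $A>0$ and $t>0$. Both canonical momenta are then constant, so the field equations reduce to $\partial L/\partial\alpha=\partial L/\partial\gamma=0$. Using $B^2=n^2/4At$ and $H_1^2=A/16t$, they read

$$(1+2bn)B^2=(1-bn)H_1^2,\qquad (1+4bn)B^2=(2bn-1)H_1^2 .$$

They are compatible when $8(bn)^2-3bn-2=0$. We obtain

$$ds^2=\frac{dt^2}{At}-\sqrt{At}\,(dx^2+dy^2)-(dz-nx\,dy)^2, \tag{32}$$

$$bn=\frac{3\pm\sqrt{73}}{16},\qquad A^2=4n^2\,\frac{1+2bn}{1-bn}.$$

Both roots lie in $(-\frac12,1)$, so $A$ is real for both. The metric has $\det g=-1$, and

$$\Lambda=-\frac{A^2+4n^2}{32At},\qquad \mathcal P=\frac{A^2+4n^2}{16\,bAt^2}. \tag{33}$$

In vacuum, the trace of (23) gives $R=-4\Lambda$. The solutions (31) and (32) therefore have non-constant scalar curvature. Every vacuum solution of the Einstein theory has $R=-4\Lambda_0$, whatever $\vartheta$ is. Hence:

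> *These unimodular vacua are not isometric, even locally, to a vacuum of the Einstein theory, for any background vector and any cosmological constant.*

In particular, no rescaling of $b$ removes this difference.

## VI. Conclusions and perspectives

Interactions between external sources cannot distinguish the linearized unimodular and Einstein theories. This holds for all local Lorentz-violating terms that respect the gauge symmetry, and to all orders in their coefficients. For the Chern-Simons term the common energies are given by (14)–(16), (20) and (21).

The distinction sought in [8] does exist, but it first appears at second order in the field. Unimodular gravity replaces the constraint $\mathcal P=0$ by $\partial_\nu\Lambda=\frac12\mathcal Pb_\nu$. This changes nothing for isolated systems. For fields that fill space it allows new exact solutions with a varying cosmological term.

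Our results are classical. We have not studied the well-posedness or stability of the nonlinear theory outside the homogeneous sector, nor whether the effect (31) could be observed. Those questions, and the nonlinear comparison for higher-rank backgrounds, remain open.

## Appendix

In the orthonormal frame $(N\,dt,\;a_ie^i)$ of (26), put $U_i=a_iH_i$ and $\Gamma_i=a_iB_i$. The torsion-free connection is

$$\omega^i{}_0=\omega^0{}_i=U_i\,e^i,\qquad \omega^2{}_3=-\Gamma_1e^1\quad\text{(and cyclic)}.$$

This follows from $n_1a_1^2=V(B_2+B_3)$ and its cyclic images. The curvature forms are

$$R^1{}_0=\dot U_1\,dt\wedge e^1+(\Gamma_2U_3+\Gamma_3U_2-n_1U_1)\,e^2\wedge e^3,$$

$$R^2{}_3=-\dot\Gamma_1\,dt\wedge e^1+(n_1\Gamma_1-\Gamma_2\Gamma_3+U_2U_3)\,e^2\wedge e^3,$$

together with their cyclic images. They give

$$-\sqrt{-g}\,R=2\sum_{\rm cyc}\big[a_2a_3\dot U_1+Na_1(n_1\Gamma_1-\Gamma_2\Gamma_3+U_2U_3)\big].$$

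Integrating the first term by parts yields the first term of (27). Next,

$$R^a{}_b\wedge R^b{}_a=2\sum_{\rm cyc}\big(R^1{}_0\wedge R^1{}_0-R^2{}_3\wedge R^2{}_3\big)=\dot W\,d^4x,$$

$$W=2\sum_in_i(\Gamma_i^2-U_i^2)-4\Gamma_1\Gamma_2\Gamma_3+4\sum_{\rm cyc}\Gamma_1U_2U_3 .$$

Substituting $n_1a_1^2=V(B_2+B_3)$ turns this into (28). Since $\vartheta\dot W=-bW$ up to a total derivative, $L$ is $2k^2$ times the Lagrangian per unit coordinate volume.

It remains to check that the reduction loses no equation. Both families of metrics are invariant under a group acting transitively on the slices. They are also invariant under the half-turns $(x,y,z)\to(-x,-y,z)$ and $(x,y,z)\to(x,-y,-z)$, each of which reverses two of the $e^i$.

All these maps preserve $\vartheta$ and the orientation, so they preserve $\mathcal E^{\mu\nu}$. Its frame components are therefore diagonal and depend only on $t$.

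The slices have compact quotients, a torus in the first case and a nilmanifold in the second, so homogeneous variations produce no spatial boundary terms. Variations of $a_i$ with $NV=1$ span the traceless diagonal variations of the metric. They therefore impose exactly $\mathcal E^{\mu\nu}=\Lambda g^{\mu\nu}$. Varying $N$ alone gives $\partial L/\partial N=2V\Lambda$, and (23) gives $\dot\Lambda=b\dot W/2$. This proves (29).
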